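\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\mathbf T_{reg}}
\newcommand{\Mb}{\overline M}
\title{\bf Ground states of a scaling invariant elliptic equation with a gradient term: a short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give a short proof of the classification, due to Bidaut-V\'eron, Garcia-Huidobro and V\'eron, of the radial ground states of $-\Delta u=u^p+M|\nabla u|^{\frac{2p}{p+1}}$ in $\R^N$. It rests on a reduction to a predator-prey system and on one monotone function, which serves for both signs of $M$. The same reduction shows that the two transition values in their theorems coincide, as they conjectured.}

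\tableofcontents

\section{Introduction}

This article is concerned with the positive radial solutions of
\[
-\Delta u=|u|^{p-1}u+M|\nabla u|^{q}\quad\text{in }\R^N,\qquad q=\frac{2p}{p+1},
\]
where $p>1$ and $M\in\R$. They satisfy
\begin{equation}\label{ode}
-u_{rr}-\frac{N-1}{r}u_r=|u|^{p-1}u+M|u_r|^q .
\end{equation}
A {\it ground state} is a positive $C^2$ solution of \eqref{ode} on $[0,\infty)$ with $u_r(0)=0$. Put $\alpha=\frac2{p-1}$. The equation is invariant under $u\mapsto\lambda^\alpha u(\lambda\,\cdot)$, so there is at most one ground state up to scaling.

For $M<0$ the equation goes back to Chipot and Weissler \cite{CW}, who settled the case $N=1$. Serrin and Zou \cite{SZ} studied general exponents $q$. Nonexistence results for $q=\frac{2p}{p+1}$ and $N\geq2$ were obtained by Fila and Quittner \cite{FQ} and Voirol \cite{Vo}. The classification of the ground states for both signs of $M$ is due to Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}. For $M>0$ and $p\leq\frac{N+2}{N-2}$, nonexistence has since been proved without symmetry by Ma, Wu and Zhang \cite{MWZ}, and for a range of exponents $q$ by Liu and Shi \cite{LS}. None of these results is used below.

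We set
\[
\kappa=\frac{(N-2)p-N}{2},\qquad \ell=\kappa-1,\qquad d=(N-2)(p-1)^2+4 .
\]
For $N\geq3$, $\kappa$ has the sign of $p-\frac N{N-2}$ and $\ell$ has the sign of $p-\frac{N+2}{N-2}$. The two explicit constants of \cite{BGV} are
\[
\Mb=\frac{2(p+1)\ell}{(4p)^{\frac p{p+1}}d^{\frac1{p+1}}}\quad(N\geq2),\qquad
\mu^*=\mu^*(N)=(p+1)\Big(\frac{-\kappa}{p}\Big)^{\frac p{p+1}}\quad(\kappa<0),
\]
and we write $\overline\mu=|\Mb|$. Equation \eqref{ode} has at most two solutions of the form $Xr^{-\alpha}$ with $X>0$. The largest is denoted by $U_M$. When there are two, we also call them $U_{1,M}<U_{2,M}=U_M$. We say that $u$ {\it oscillates around} $U_M$ if its trajectory in the phase plane tends to a cycle surrounding the equilibrium associated with $U_M$. In that case
\[
0<\liminf_{r\to\infty}u/U_M<1<\limsup_{r\to\infty}u/U_M<\infty .
\]
In the following statements all equivalences are understood as $r\to\infty$, and $c$ is a positive constant.

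\medskip
\noindent{\bf Theorem A} {\it Let $N\geq1$, $p>1$ and $M>0$.

\noindent 1- If $N=1,2$, or if $N\geq3$ and $p\leq\frac{N+2}{N-2}$, there is no ground state.

\noindent 2- If $N\geq3$ and $p>\frac{N+2}{N-2}$, there are constants with $0<\Mb<\tilde M_{min}\leq\tilde M_{max}$ and the following properties.

(i) For $M<\tilde M_{min}$ there is a ground state $u$. It satisfies $u\sim U_M$ if $M\leq\Mb$, and it oscillates around $U_M$ if $M>\Mb$.

(ii) For $M=\tilde M_{min}$ and $M=\tilde M_{max}$ there is a ground state, and $u\sim cr^{2-N}$.

(iii) For $M>\tilde M_{max}$ there is no ground state.}

\medskip
For $M<0$ the result depends on the position of $p$ with respect to $\frac N{N-2}$.

\medskip
\noindent{\bf Theorem B} {\it Let $N\geq3$, $p\geq\frac N{N-2}$ and $M<0$.

\noindent 1- If $p\geq\frac{N+2}{N-2}$, there is a ground state, and $u\sim U_M$.

\noindent 2- If $p<\frac{N+2}{N-2}$, there are constants with $0<\overline\mu<\tilde\mu_{min}\leq\tilde\mu_{max}<\mu^*(1)$ and the following properties.

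(i) For $M<-\tilde\mu_{max}$ there is a ground state, and $u\sim U_M$.

(ii) For $M=-\tilde\mu_{min}$ and $M=-\tilde\mu_{max}$ there is a ground state. It satisfies $u\sim cr^{2-N}$ if $p>\frac N{N-2}$, and $u\sim cr^{2-N}(\ln r)^{1-N}$ if $p=\frac N{N-2}$.

(iii) For $M>-\tilde\mu_{min}$ there is no ground state.}

\medskip
\noindent{\bf Theorem C} {\it Let $M<0$, and let $N\geq3$ and $1<p<\frac N{N-2}$, or $N=2$ and $p>1$. There are constants with $\mu^*\leq\overline\mu<\tilde\mu_{min}\leq\tilde\mu_{max}<\mu^*(1)$ and the following properties.

\noindent 1- For $M<-\tilde\mu_{max}$ there is a ground state, and $u\sim U_{2,M}$.

\noindent 2- For $M=-\tilde\mu_{min}$ and $M=-\tilde\mu_{max}$ there is a ground state, and $u\sim U_{1,M}$.

\noindent 3- For $M>-\tilde\mu_{min}$ there is no ground state.}

\medskip
These are Theorems A, B and C of \cite{BGV}, with three adjustments.
\begin{itemize}
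\item The introduction of \cite{BGV} asserts $u\sim U_M$ also for $\Mb<M<\tilde M_{min}$. This cannot hold, because the equilibrium is then a source. Our A-2(i) is the statement proved in Section 3.2 of that paper.
\item The endpoint $p=\frac N{N-2}$ of B-2 is announced in \cite{BGV}, but the proof there assumes $p>\frac N{N-2}$. At the endpoint the decay in (ii) has a logarithmic factor.
\item In B-2(i) and C-1 the proofs of \cite{BGV} leave open that $u$ oscillates around $U_M$. We exclude this.
\end{itemize}
The companion results of \cite{BGV} on singular solutions are not considered here. Our last theorem, which is not needed for the first three, was conjectured in \cite{BGV} in the settings of Theorems A and B.

\medskip
\noindent{\bf Theorem D} {\it In Theorem A, $\tilde M_{min}=\tilde M_{max}$. In Theorems B and C, $\tilde\mu_{min}=\tilde\mu_{max}$.}

\medskip
The proof in \cite{BGV} works in the Emden-Fowler plane. It uses a Lyapunov coefficient and a Hopf bifurcation, two Floquet arguments, the stability of homoclinic loops, and the continuity of stable manifolds. For $M<0$ it also needs a study of large solutions, and for $N=2$ a Bogdanov-Takens normal form. We take $w=-u_ru^{-\frac{p+1}2}$ as a coordinate instead. The equation becomes
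\[
w_\tau=F(w)-z,\qquad z_\tau=z\,k(w),
\]
and there is an explicit $b>1$ for which $F'-bk$ has one sign, exactly up to the value $M=\Mb$. This fact gives existence on one side of the Sobolev exponent, nonexistence on the other, and the absence of cycles. The transition values then come from shooting in $M$.

Several ingredients have antecedents. A bound on $w$ is the tool of \cite{CW}, and Lemma \ref{CWlemma} is their argument. Trapping a trajectory behind its first turn is used in \cite{BGV}. The function $W$ of Section 2.4 is a reweighted relative of a function of \cite{SZ}. Powers of the predator density are classical Dulac functions for predator-prey systems, see \cite{HHW}. Lemma \ref{nocycle} follows the method of Zhang \cite{Zh} for Li\'enard equations. The choice of scaling in Section 5 is in the spirit of Kwong \cite{Kw}. Apart from basic ODE theory, we use only the Poincar\'e-Bendixson theorem, the Bendixson-Dulac criterion and, in Lemma \ref{nocycle}, the formula for the derivative of a return map (see \cite{Pe}).

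\section{General properties of the system}

Throughout this section $N\geq2$, $n=N-1$ and $\nu=\frac N{N-1}\in(1,2]$.

\subsection{Reduction to an autonomous system}

On an interval where $u>0$ and $u_r<0$, put
\[
v=\alpha u^{-\frac{p-1}2},\qquad w=v_r=-u_ru^{-\frac{p+1}2}.
\]
Since $|u_r|^q=u^pw^q$, equation \eqref{ode} becomes
\begin{equation}\label{veq}
w_r=\frac{\alpha f(w)}{v}-\frac{nw}{r},\qquad f(w)=1+Mw^q+\frac{p+1}2w^2 .
\end{equation}
We introduce
\[
h(w)=\frac n\alpha w^2-f(w)=\kappa w^2-Mw^q-1,\qquad
z=\frac{nv}{\alpha r}\,w^{1-\nu},\qquad d\tau=\frac{\alpha w^\nu}{v}\,dr .
\]
Then $\frac{z_r}{z}=\frac wv-\frac1r-\frac{w_r}{nw}=\frac{\alpha h(w)}{nvw}$, and therefore
\begin{equation}\label{sys}
\begin{cases}w_\tau=F(w)-z,\\ z_\tau=z\,k(w),\end{cases}
\qquad F(w)=\frac{f(w)}{w^{\nu}},\qquad k(w)=\frac{h(w)}{nw^{\nu+1}} .
\end{equation}
This system is analytic in the quadrant $\{w>0,\ z>0\}$. The definitions give
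\begin{equation}\label{Fk}
F=\frac n\alpha w^{2-\nu}-nwk,\qquad F'-Nk=w^{-\nu-1}\big(qMw^q-\ell w^2\big).
\end{equation}
We shall also use that, for $c>0$,
\begin{equation}\label{min}
\min_{w>0}\frac{1+cw^2}{w^q}=(p+1)\Big(\frac cp\Big)^{\frac p{p+1}},\quad\text{attained only at } w^2=\frac pc .
\end{equation}

\subsection{Explicit singular solutions}

The equilibria of \eqref{sys} are the points $(a,F(a))$ with $h(a)=0$. They correspond to $v=ar$, that is, to $u=(\alpha/a)^\alpha r^{-\alpha}$. The function $(\kappa w^2-1)w^{-q}$ has derivative $((2-q)\kappa w^2+q)w^{-q-1}$. With \eqref{min} this gives the positive zeros of $h$.
\begin{itemize}
\item If $\kappa>0$, or if $\kappa=0$ and $M<0$, there is one zero $w_-$, and it is simple. We then put $w_+=\infty$.
\item If $\kappa<0$, there are two simple zeros $w_-<w_+$ for $M<-\mu^*$, and one zero $w_-=w_+$ of order two for $M=-\mu^*$.
\item In the remaining cases $h<0$.
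\end{itemize}
The function $h$ is positive exactly on $(w_-,w_+)$. The point $P=(w_-,F(w_-))$ corresponds to $U_M$, and a finite $w_+>w_-$ corresponds to $U_{1,M}$.

\begin{lemma}\label{lin}
If $w_-<w_+$, the Jacobian determinant at $P$ is positive. The point $P$ is a sink if $M<\Mb$, and a source if $\kappa>0$ and $M>\Mb$. If $\kappa<0$ then $\Mb\leq-\mu^*$, with equality for $N=2$.
\end{lemma}

\begin{proof}
The determinant is $F(w_-)k'(w_-)>0$ and the trace is $F'(w_-)$. Put $\bar w=\sqrt{4p/d}$. From \eqref{Fk} and the identity $2(p+1)(q\kappa-\ell)=d$ we get
\[
F'(w_-)=\frac{d\,(w_-^2-\bar w^2)}{2(p+1)\,w_-^{\nu+1}},\qquad h(\bar w)=(\Mb-M)\,\bar w^q .
\]
So $w_-<\bar w$ if $M<\Mb$, and $w_->\bar w$ if $\kappa>0$ and $M>\Mb$. For $M=\Mb$ the function $h$ has a zero, hence $\Mb\leq-\mu^*$ if $\kappa<0$. For $N=2$ both numbers equal $-(p+1)p^{-\frac p{p+1}}$.
\end{proof}

\subsection{Regular solutions and ground states}

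From now on $u$ is the solution of \eqref{ode} with $u(0)=1$ and $u_r(0)=0$. Its local existence, uniqueness and continuous dependence on $M$ follow from the contraction principle. Let $[0,R)$ be its maximal interval of positivity. A ground state exists if and only if $R=\infty$.

We have $u_{rr}(0)=-\frac1N$, and $u_{rr}=-u^p<0$ at any zero of $u_r$ in $(0,R)$. Hence $u_r<0$ on $(0,R)$. As $q<2$, the equation gives $(\ln(1+u_r^2))_r\leq C|u_r|$, so $u_r$ is bounded. If $R<\infty$, it follows that $u(R)=0$, and $u_r(R)<0$ by uniqueness. Therefore
\[
\cN=\{M\in\R:\ R<\infty\}\quad\text{is open.}
\]
Let $\Tr$ be the trajectory of \eqref{sys} defined by $u$. As $r\to0$,
\begin{equation}\label{start}
v\to\alpha,\qquad w_r\to\frac1N,\qquad z\sim\frac nN\,w^{-\nu},\qquad F(w)\sim w^{-\nu}.
\end{equation}
The relation $v_r=w$ has the following consequence.

\smallskip
\noindent$(*)$ {\it If $w$ is bounded, then $R=\infty$. If moreover $w\to a>0$, then $v/r\to a$, $\tau\to\infty$, and $\Tr$ converges to a point of the quadrant, which must be an equilibrium.}

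\smallskip
Let $\cS$ be the set of those $M$ for which either $w_r$ vanishes somewhere in $(0,R)$, or $w$ increases to $w_-$ as $r\to R$. Let $\cT=\R\setminus(\cN\cup\cS)$.

\begin{lemma}\label{slow}
The set $\cS$ is open. If $M\in\cS$, then $w_-<w_+$, $\sup w<w_+$, and $u$ is a ground state which either satisfies $u\sim U_M$ or oscillates around $U_M$.
\end{lemma}

\begin{proof}
{\it Case 1: $w_\tau$ has a first zero, at which $w=a$.} There $w_{\tau\tau}=-zk(a)\leq0$, and $k(a)\neq0$ because $\Tr$ is not an equilibrium. So $w_-<a<w_+$. The zero is simple, and it persists when $M$ is slightly changed.

Up to this time $\Tr$ is a graph $z=Z(w)$ over $(0,a]$, with $Z(0+)=\infty$ and $Z(a)=F(a)$. Since $z_\tau>0$ at the turn, it then enters the region $\{0<w<a,\ z>Z(w)\}$. It stays there, because it cannot meet itself and $w_\tau<0$ on $\{w=a,\ z>F(a)\}$. Thus $w\leq a$, $z\geq\min Z>0$ and $R=\infty$. For $r\geq1$ we have $v/r\leq\alpha+a$, so \eqref{veq} shows that $w_r>0$ whenever $w$ is small. Hence, for $r\geq1$, $w$ is bounded away from $0$ and $z$ is bounded.

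The trajectory thus remains in a compact subset of $\{0<w<w_+,\ z>0\}$, where $P$ is the only equilibrium. An equilibrium of an analytic system with positive Jacobian determinant is a node, a focus or a centre, so it carries no homoclinic loop. By the Poincar\'e-Bendixson theorem, $\Tr$ tends to $P$ or to a cycle surrounding $P$. In the latter case the cycle has points on both sides of the curve $zw^{\nu-1}=\frac n\alpha w_-$ through $P$, on which $u=U_M$.

{\it Case 2: $w_\tau>0$ and $w\to w_-$.} By $(*)$, $\Tr$ tends to $P$. Since $k<0$ on $(0,w_-)$, $z$ decreases, and
\[
F(w_-)<z<F(w).
\]
Suppose that $F'(w_-)\geq0$. Then, near $P$, both $z-F(w_-)$ and $F(w)-z$ are at most $C(w_--w)^2$. The zeros of $h$ have order at most two, so $-\frac{dz}{dw}=\frac{z|k|}{F-z}\geq c>0$. This gives $z-F(w_-)\geq c(w_--w)$, a contradiction.

Hence $F'(w_-)<0$, and differentiating the first formula of \eqref{Fk} gives $k'(w_-)>0$. So $w_-<w_+$ and $P$ is a hyperbolic sink. For nearby values of $M$ the trajectory still converges to $P$. Such values belong to $\cS$, whether $w_r$ vanishes or not.
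\end{proof}

For the remaining case we use $t=\ln r$, $x=r^\alpha u$, $y=r^{\alpha+1}|u_r|$ and $\psi=y^{1-q}$. With $K=\alpha\kappa=N-2-\alpha$ they satisfy
\begin{equation}\label{EF}
x_t=\alpha x-y,\qquad y_t=-Ky+x^p+My^q,\qquad \psi_t=(q-1)\big(K\psi-M-w^{-q}\big).
\end{equation}

\begin{lemma}\label{trans}
If $M\in\cT$, then $h$ has a simple zero, $w$ increases to $w_+$, and $u$ is a ground state such that
\[
u\sim cr^{2-N}\ \text{ if }\kappa>0,\qquad u\sim cr^{2-N}(\ln r)^{1-N}\ \text{ if }\kappa=0,\qquad u\sim U_{1,M}\ \text{ if }\kappa<0 .
\]
In the first two cases $\frac{v}{rw}\to\frac{\alpha}{N-2}$.
\end{lemma}

\begin{proof}
By definition $R=\infty$, $w_r>0$, and the limit of $w$ is not $w_-$. If this limit is finite, then by $(*)$ it equals $w_+>w_-$. So $\kappa<0$ and $u\sim U_{1,M}$.

Let now $w\to\infty$. Then $v/r\to\infty$, that is, $x\to0$. The function $\psi$ is unbounded as $t\to\infty$, for otherwise $|u_r|\geq cr^{-\alpha-1}$ and $x\geq c/\alpha$ for large $r$. By the last equation in \eqref{EF}, this excludes $\kappa<0$, and also $\kappa=0$ with $M\geq0$.

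If $\kappa>0$, that equation gives $\psi=ce^{(q-1)Kt}+O(1)$ with $c>0$, so $|u_r|\sim c'r^{1-N}$. If $\kappa=0$ and $M<0$, it gives $\psi\sim(q-1)|M|t$. Here $\frac1{q-1}=N-1$, so $|u_r|\sim c'r^{1-N}(\ln r)^{1-N}$. Integrating from $r$ to $\infty$ gives the behaviour of $u$, and $\frac{\alpha rw}{v}=\frac{r|u_r|}{u}\to N-2$.
\end{proof}

\begin{corollary}\label{shoot}
1- If $h$ has no simple positive zero, then $M\in\cN$.

\noindent 2- If $(-\infty,m]\subset\cS$ and $[m',\infty)\subset\cN$, then
\[
M_-=\inf(\R\setminus\cS)\quad\text{and}\quad M_+=\sup(\R\setminus\cN)
\]
belong to $\cT$, and $m<M_-\leq M_+<m'$.
\end{corollary}

\begin{proof}
Assertion 1 follows from the two lemmas. Assertion 2 holds because $\cS$ and $\cN$ are open and disjoint.
\end{proof}

\subsection{A monotone function}

Let $N\geq3$, and put
\[
\theta=(p^2-1)(N-2),\qquad\delta=\frac{4\ell}{\theta},\qquad b=N-n\delta,\qquad D=F'-bk .
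\]
One checks that
\[
\theta(1-\delta)=d+4,\qquad\theta(q-\delta)=2d,\qquad\theta(\ell-\delta\kappa)=\ell d .
\]
The first relation shows that $b>1$. By \eqref{Fk}, $w^{\nu+1}D=qMw^q-\ell w^2+\delta h$, and the other two relations turn this into
\begin{equation}\label{D}
D(w)=\frac{2d}{\theta}\,w^{q-\nu-1}\Big(M-\ell\,\frac{4+dw^2}{2d\,w^q}\Big).
\end{equation}
By \eqref{min}, $\ \ell\cdot\min_{w>0}\frac{4+dw^2}{2dw^q}=\Mb$. Finally, the function
\[
W=z^{-b}\Big(\frac{b-1}{b}F(w)-z\Big)
\]
satisfies, along \eqref{sys},
\begin{equation}\label{W}
W_\tau=z^{-b}\Big(\frac{b-1}bF'w_\tau-(b-1)k(F-z)\Big)=\frac{b-1}{b}\,z^{-b}D(w)\,w_\tau .
\end{equation}
On $\Tr$ we have $W\to0$ as $r\to0$, by \eqref{start} and $b>1$.

\begin{proposition}\label{key}
Let $N\geq3$ and $(\ell,M)\neq(0,0)$.

\noindent 1- If $\ell\geq0$ and $M\leq\Mb$, then $M\in\cS$ and $u\sim U_M$.

\noindent 2- If $\ell\leq0$ and $M\geq\Mb$, then $M\in\cN$.
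\end{proposition}

\begin{proof}
1- By \eqref{D}, $D<0$ except for at most one value of $w$. Suppose that $M\notin\cS$. Then $w$ increases, and $w\to\infty$, by $(*)$ if $M\in\cN$ and by Lemma \ref{trans} if $M\in\cT$. By \eqref{W}, $W$ decreases from $0$, so eventually $W\leq-\varepsilon<0$. This means
\[
\frac{b-1}{b}F(w)\leq z-\varepsilon z^b .
\]
The right-hand side is bounded above, whereas $F(w)\to\infty$ because $\nu<2$. Hence $M\in\cS$. The vector field of \eqref{sys}, multiplied by $z^{-b-1}$, has divergence $z^{-b-1}D$, which is negative almost everywhere. By the Bendixson-Dulac criterion there is no cycle, and $u\sim U_M$ by Lemma \ref{slow}.

2- Now $D>0$ except for at most one value of $w$. So $W$ increases from $0$ as long as $w_\tau>0$. Since $W<0$ wherever $z=F(w)$, the derivative $w_\tau$ never vanishes, and eventually $W\geq\varepsilon>0$. In particular $\Tr$ does not tend to an equilibrium. If $R=\infty$, then $w\to\infty$ by $(*)$, and Lemma \ref{trans} gives $z\sim\frac n{N-2}w^{2-\nu}$. As $F\sim\frac{p+1}2w^{2-\nu}$, we get $W=O(z^{1-b})\to0$, a contradiction.
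\end{proof}

\section{Study of ground states when $M>0$}

It only remains to treat large values of $M$.

\begin{lemma}\label{large}
If $\kappa>0$, every sufficiently large $M$ belongs to $\cN$.
\end{lemma}

\begin{proof}
Let $M>0$ and suppose that $R=\infty$. In \eqref{EF} we must have $K\psi\geq M$ for all $t$, since otherwise $\psi$ would vanish in finite time. Thus $My^{q-1}\leq K$, which gives
\[
y_t\leq x^p,\qquad y\leq Y:=(K/M)^{\frac1{q-1}} .
\]
By Lemmas \ref{slow} and \ref{trans}, $u\to0$. Integrating $|u_r|\leq Yr^{-\alpha-1}$, we get $x\leq Y/\alpha$. Take $M$ so large that $(Y/\alpha)^{p-1}<\alpha^2/4$. The quotient $\sigma=y/x$ tends to $0$ as $t\to-\infty$, and
\[
\sigma_t\leq x^{p-1}-\sigma(\alpha-\sigma)<0\quad\text{when }\sigma=\alpha/2 .
\]
So $\sigma<\alpha/2$ for all $t$. Then $x_t\geq\alpha x/2$, which contradicts the bound on $x$.
\end{proof}

\begin{proof}[Proof of Theorem A]
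1- If $N=1$, a ground state would be concave and decreasing, which is impossible. If $N=2$, Corollary \ref{shoot}-1 applies. If $N\geq3$, then $\ell\leq0$ and $\Mb\leq0<M$, so Proposition \ref{key}-2 applies.

2- Here $\ell>0$. By Proposition \ref{key}-1 and Lemma \ref{large}, Corollary \ref{shoot}-2 applies with $m=\Mb$. Put $\tilde M_{min}=M_-$ and $\tilde M_{max}=M_+$. Then (iii) holds by definition, and (ii) by Lemma \ref{trans}. For $M\leq\Mb$, (i) is Proposition \ref{key}-1. For $\Mb<M<\tilde M_{min}$ we have $M\in\cS$, and $P$ is a source by Lemma \ref{lin}. So $u$ oscillates around $U_M$ by Lemma \ref{slow}.
\end{proof}

\section{Study of ground states when $M<0$}

\subsection{Existence and nonexistence}

\begin{lemma}\label{CWlemma}
If $N\geq2$ and $M\leq-\mu^*(1)$, then $M\in\cS$.
\end{lemma}

\begin{proof}
By \eqref{min} with $c=\frac{p+1}2$, the function $f$ has a positive zero $a$. On the line $w=a$ we have $w_\tau=-z<0$, so $w<a$ on $\Tr$ and $M\notin\cN$. Since $h(a)=na^2/\alpha>0$, we have $a<w_+$. Hence $M\notin\cT$ by Lemma \ref{trans}.
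\end{proof}

\begin{proof}[Proof of Theorems B and C]
Assertion B-1 is contained in Proposition \ref{key}-1. In the other assertions $\ell<0$ and $\Mb=-\overline\mu$. We have $[\Mb,\infty)\subset\cN$. This is Proposition \ref{key}-2 if $N\geq3$, and Corollary \ref{shoot}-1 if $N=2$, where $\Mb=-\mu^*$. Apply Corollary \ref{shoot}-2 with $m=-\mu^*(1)$ and $m'=\Mb$, and put $\tilde\mu_{min}=-M_+$ and $\tilde\mu_{max}=-M_-$.

The inequalities between the constants follow, with Lemma \ref{lin} for $\mu^*\leq\overline\mu$. There is no ground state for $M>M_+$, and Lemma \ref{trans} describes the ground states for $M=M_\pm$. For $M<M_-$, Lemma \ref{slow} gives a ground state which satisfies $u\sim U_M$ or oscillates around $U_M$. Lemma \ref{nocycle} below excludes the second possibility.
\end{proof}

\subsection{Absence of oscillation}

The next lemma serves only for the improvement on the proofs of \cite{BGV} mentioned in the introduction.

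\begin{lemma}\label{nocycle}
Let $N\geq2$, $\ell<0$, $M<\Mb$ and $M\in\cS$. Then $u\sim U_M$.
\end{lemma}

\begin{proof}
{\it Step 1.} Put $\rho=F'/k$. By \eqref{Fk}, $\rho=N+n(qMw^q-\ell w^2)/h$, and so
\[
\rho'=\frac{nw}{h^2}\Big(2\ell-M\,\frac{4p^2+dw^2}{(p+1)^2\,w^{2-q}}\Big).
\]
The factor of $M$ is least at $w=\bar w$, where it equals $2\ell/\Mb$. The bracket is thus at least $2\ell(1-M/\Mb)>0$. So $\rho$ increases on $(0,w_-)$ and on $(w_-,w_+)$. Recall that $F'(w_-)<0$ and that $P$ is a sink, by Lemma \ref{lin}.

{\it Step 2.} Suppose that $\Tr$ tends to a cycle. It does so from outside, by \eqref{start}. A trajectory starting near $P$ then tends, in backward time, to a cycle $\Gamma$, possibly the same one. As $\Gamma$ does not attract from inside, $\oint_\Gamma(F'+k)\,d\tau\geq0$. Also $\oint_\Gamma k\,d\tau=\oint_\Gamma dz/z=0$.

Let $a<w_-$ be the minimum of $w$ on $\Gamma$, and put $\beta=\rho(a)$ and $G=F'-\beta k$. Then $\oint_\Gamma G\,d\tau\geq0$. By Step 1, $G>0$ on $(0,a)$ and $G<0$ on $(a,w_-]$, and $G$ changes sign at most once in $(w_-,w_+)$. Consequently it does change sign at some $a'\in(w_-,w_+)$, and $\Gamma$ crosses the line $w=a'$.

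{\it Step 3.} Let $\Sigma$ be the transversal $\{w=a',\ 0<z<F(a')\}$. One turn of $\Tr$, closed by a segment of $\Sigma$, bounds a positively invariant region in $\{w<w_+\}$ which has no equilibrium outside $\Gamma$. So the return map $\Pi$ is defined on the segment of $\Sigma$ between $\Gamma$ and $\Tr$. Let $\gamma$ be one turn of a trajectory starting on this segment, outside $\Gamma$. We compare $\int_\gamma G\,d\tau$ with $\oint_\Gamma G\,d\tau$ in three regions.
\begin{itemize}
\item In $\{w<a\}$ only $\gamma$ contributes, and $G>0$.
\item In $\{a<w<a'\}$ each curve has one arc above and one arc below $z=F(w)$. On these $G\,d\tau=G\,|dw|/|F-z|$, where $G<0$ and $|F-z|$ is larger on $\gamma$.
\item In $\{w>a'\}$ both arcs are graphs over $z$, and $G\,d\tau=(\rho(w)-\beta)\,dz/z$, where $\rho-\beta$ is positive and increasing. The arc of $\gamma$ covers a larger interval of $z$, with larger values of $w$.
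\end{itemize}
Hence $\int_\gamma G\,d\tau>\oint_\Gamma G\,d\tau\geq0$.

The field of \eqref{sys}, multiplied by $z^{-\beta-1}$, has divergence $z^{-\beta-1}G$. Parametrize $\Sigma$ by the flux $\xi=\int_z^{F(a')}(F(a')-s)s^{-\beta-1}ds$, which increases outwards. Liouville's formula gives $\Pi'(\xi)=\exp\int_\gamma G\,d\tau>1$. As $\Pi$ fixes the point of $\Gamma$, we get $\Pi(\xi)>\xi$ outside $\Gamma$. This is impossible, because $\Tr$ spirals inwards.
\end{proof}

\section{Uniqueness of the transition value}

\begin{proof}[Proof of Theorem D]
It suffices to show that $\cT$ cannot contain two values $M_1<M_2$. We index by $i=1,2$ the objects associated with $M_i$. If $v$ solves \eqref{veq} with $w_r>0$, then $\zeta=v/r$ is a function of $w$, and
\begin{equation}\label{graph}
\frac{d\ln\zeta}{dw}=\Phi(w,\zeta,f(w)),\qquad\Phi(w,\zeta,f)=\frac{w-\zeta}{\alpha f-nw\zeta},
\end{equation}
with a positive denominator.

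{\it Step 1: choice of a scaling.} Let $\zeta_1=v_1/r$. Since $(rw-v_1)_r=rw_r>0$, the difference $w-\zeta_1$ changes sign at most once, from negative to positive. As long as $\zeta_1\geq w$, we have $\alpha f_1>nw\zeta_1\geq nw^2$, that is, $h_1<0$. So the sign does change, at some $w=s<w_-(M_1)$. As $h_2<h_1$, we have $s<a:=w_-(M_2)$ and $w_+(M_2)\leq w_+(M_1)$.

For $\lambda>0$, the function $\lambda v_2$ solves \eqref{veq} with $f$ replaced by
\[
g(w)=\lambda^2f_2(w/\lambda)=\lambda^2+M_2\lambda^{2-q}w^q+\frac{p+1}2w^2 .
\]
For $\lambda=1$ we have $g(s)>f_1(s)$. For $\lambda=s/a$ we have $g(s)=ns^2/\alpha<f_1(s)$. Choose $\lambda\in(s/a,1)$ with $g(s)=f_1(s)$. Then
\begin{equation}\label{sign}
g-f_1=(1-\lambda^2)\big((w/s)^q-1\big)\quad\text{has the sign of }\ w-\zeta_1 .
\end{equation}

{\it Step 2: comparison.} Let $\zeta_2=\lambda v_2/r$, regarded as a function of $w=\lambda(v_2)_r\in(0,w^*)$, where $w^*=\lambda w_+(M_2)$. By \eqref{start}, $\zeta_2/\zeta_1\to\lambda^2<1$ as $w\to0$. Near a first point of contact of $\zeta_1$ and $\zeta_2$ the denominators would be positive, and \eqref{sign} would give $\Phi(w,\zeta_1,f_1)\geq\Phi(w,\zeta_1,g)$. Thus $\zeta_1$ would be a supersolution of the equation of $\zeta_2$, and Gronwall's lemma rules out the contact. Hence $\zeta_2<\zeta_1$ on $(0,w^*)$.

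{\it Step 3: conclusion.} If $\kappa<0$, then $\zeta_2\to w^*$ as $w\to w^*$, by $(*)$. But $s<w^*<w_+(M_1)$, so $\zeta_1(w^*)<w^*$. This contradicts Step 2.

If $\kappa\geq0$, then $w^*=\infty$, and $\zeta_1/\zeta_2\to1$ by Lemma \ref{trans}. For $w>w_-(M_1)$ we have $\zeta_2<\zeta_1<w$ and $g>f_1$. Moreover $\partial_\zeta\Phi(w,\zeta,f_1)=\alpha h_1/(\alpha f_1-nw\zeta)^2>0$ for $\zeta\leq\zeta_1$. Therefore
\[
\Phi(w,\zeta_1,f_1)>\Phi(w,\zeta_2,f_1)>\Phi(w,\zeta_2,g).
\]
By \eqref{graph}, the quotient $\zeta_1/\zeta_2$ is increasing for these $w$. Since it is larger than $1$, it cannot tend to $1$.
\end{proof}

\end{document}
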